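# Self-similar asymptotics for generalized Maxwell models by a single contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobylev, Cercignani and Gamba proved that generalized Maxwell models have unique, exponentially attracting self-similar profiles. We give a one-page proof under their hypotheses. The profile equation is the rescaled Duhamel formula at $t=\infty$. One application of Banach's fixed point theorem on the closed time interval $[0,\infty]$ therefore gives the global solution, the profile and the rate together. We also derive the applications to multilinear models and to the Boltzmann equation, including the power-like tails.

## 1. The theorem

Let $U$ be the set of continuous functions $f$ on $[0,\infty)$ with $|f|\le1$. Consider the Cauchy problem

$$\partial_tu+u=\Gamma u,\qquad u(\cdot,0)=u_0\in U. \tag{1}$$

The hypotheses of [1] on the nonlinear operator $\Gamma$ are:

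- **(a)** $\Gamma$ maps $U$ into $U$.
- **(b)** $|\Gamma f-\Gamma g|(x)\le\int|f-g|(ax)\,K(da)$ for $f,g\in U$, where $K$ is a finite positive measure on $[0,\infty)$ with finite moments.
- **(c)** $\Gamma$ commutes with the dilations $f\mapsto f(c\,\cdot)$, $c>0$.

For $q>0$ put

$$\lambda(q)=\int a^q\,K(da),\qquad \mu(q)=\frac{\lambda(q)-1}{q},\qquad \|f\|_q=\sup_{x>0}\frac{|f(x)|}{x^q}.$$

Fix $\nu\in\mathbb R$. A *profile* is a function $w\in U$, of class $C^1$ on $(0,\infty)$ if $\nu\neq0$, such that

$$\nu xw'+w=\Gamma w\qquad(x>0).$$

Under (c), $w(xe^{\nu t})$ is then a self-similar solution of the equation in (1). Finally, let

$$Tf(x)=\int_0^1(\Gamma f)(x\tau^\nu)\,d\tau .$$

**Theorem 1.** *Assume (a) and (b). Let $q>0$, $\nu>\mu(q)$ and $u_0\in U$, and suppose that $\|Tu_0-u_0\|_q<\infty$. Set*

$$\beta=q(\nu-\mu(q)),\qquad M=\frac{1+q\nu}{\beta}\,\|Tu_0-u_0\|_q .$$

*(i) There is a profile $w$ with $\|w-u_0\|_q\le M$. If $\tilde w$ is a profile and $\|\tilde w-u_0\|_r<\infty$ for some $r>0$ with $\mu(r)<\nu$, then $\tilde w=w$.*

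*(ii) If (c) also holds, then (1) has a unique global solution with values in $U$, and*

$$|u(xe^{-\nu t},t)-w(x)|\le Mx^qe^{-\beta t}\qquad(x,t\ge0). \tag{2}$$

Part (i) is Theorem 7.1 of [1], which its authors single out as their main theorem. Their additional condition $q\nu>-1$ is automatic.

Their convergence theorem, Theorem 7.2, is also included. Since $(s^2\mu'(s))'=s\lambda''(s)\ge0$, the set $\{\mu'<0\}$ is an interval $(0,p_0)$, where $p_0\le\infty$ is the point at which $\mu$ reaches its infimum. For $0<p<p+\varepsilon<p_0$ we may thus take $\nu=\mu(p)$ and $q=p+\varepsilon$. This gives Theorem 7.2 with the same rate.

### Previous proofs

The proof in [1] extends [2, 3] and has four stages:

1. Solve (1) by local Picard iteration and continuation.
2. Prove an operator-valued Gronwall inequality comparing two solutions.
3. Construct $w$ by a second iteration, and prove that the iterates, their images under $\Gamma$ and their derivatives converge.
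4. Apply the comparison inequality to $u$ and the self-similar solution.

Later analytic work [4, 5] also treats well-posedness, comparison, construction of the profile and stability separately. The method of contractive metrics [6] first constructs the flow and then proves that it contracts.

Bassetti and Ladelli [7] treat multilinear $\Gamma$ by random trees, martingales and central limit theory, under weaker assumptions on the data. Branching random walks also reach the regimes $p\ge p_0$ [8, 9]. These probabilistic arguments need the product structure of $\Gamma$, so they do not give Theorem 1.

### What is new

The contribution is the proof. The four stages are replaced by one contraction on a space of paths whose limit at $t=\infty$ is part of the unknown. There is no continuation argument, comparison theorem, second iteration or derivative estimate. The rate comes from one scalar integral, (6) below.

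The norm $\|\cdot\|_q$ goes back to [10]. The contraction constant is that of [1], and the $t=\infty$ component of our map is the iteration used there. Building the desired asymptotics into the function space is a classical device of stability theory, used in the Lyapunov–Perron method and by Burton [11].

Section 2 is the whole proof of Theorem 1. Sections 3 and 4 derive the applications. No lemma or theorem of [1] is used.

## 2. Proof of Theorem 1

Write $\lambda=\lambda(q)$ and $\kappa=1+q\nu$, so that $\kappa=\lambda+\beta>\lambda\ge0$. Put

$$S_tf(x)=e^{-t}f(xe^{-\nu t}),\qquad S_\infty=0 .$$

The substitution $\tau=e^{-s}$ gives $Tf=\int_0^\infty S_s\Gamma f\,ds$. All integrals are taken pointwise in $x$. From the definition of $S_t$ and from (b),

$$\|S_tf\|_q=e^{-\kappa t}\|f\|_q,\qquad \|\Gamma f-\Gamma g\|_q\le\lambda\|f-g\|_q, \tag{3}$$

and hence

$$\|Tf-Tg\|_q\le\frac\lambda\kappa\,\|f-g\|_q. \tag{4}$$

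**The contraction.** Let $X$ be the set of continuous functions $(x,t)\mapsto v_t(x)$ on $[0,\infty)\times[0,\infty]$ such that

$$|v|\le1,\qquad v_0=u_0,\qquad \|v_t-v_\infty\|_q\le Me^{-\beta t}\quad\text{for all }t .$$

It contains the constant path $u_0$. The metric $d(v,\tilde v)=\sup_t\|v_t-\tilde v_t\|_q$ is at most $4M$ on $X$. It is complete, because a Cauchy sequence converges uniformly on each set $[0,R]\times[0,\infty]$.

For $0\le t\le\infty$, with the convention $\infty-s=\infty$, define

$$(\Phi v)_t=S_tu_0+\int_0^tS_s\Gamma v_{t-s}\,ds. \tag{5}$$

By (b) and dominated convergence, $\Gamma v_t(x)$ is jointly continuous in $(x,t)$. The integrand in (5) is bounded by $e^{-s}$, so $\Phi v$ is jointly continuous too, and $|\Phi v|\le e^{-t}+(1-e^{-t})=1$. The endpoints are

$$(\Phi v)_0=u_0,\qquad(\Phi v)_\infty=Tv_\infty .$$

It remains to check the decay condition. For $v\in X$, that condition at $t=0$ says $\|u_0-v_\infty\|_q\le M$. By (4) and the choice of $M$,

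$$\|u_0-Tv_\infty\|_q\le\|u_0-Tu_0\|_q+\|Tu_0-Tv_\infty\|_q\le\frac\beta\kappa M+\frac\lambda\kappa M=M .$$

Since $\int_t^\infty S_s\Gamma v_\infty\,ds=S_tTv_\infty$, we have

$$(\Phi v)_t-(\Phi v)_\infty=S_t(u_0-Tv_\infty)+\int_0^tS_s(\Gamma v_{t-s}-\Gamma v_\infty)\,ds .$$

By (3) and $\kappa=\lambda+\beta$, the norm of this function is at most

$$Me^{-\kappa t}+\lambda M\int_0^te^{-\kappa s}e^{-\beta(t-s)}\,ds=Me^{-\beta t}. \tag{6}$$

Thus $\Phi$ maps $X$ into itself. By (3) again, $d(\Phi v,\Phi\tilde v)\le(\lambda/\kappa)\,d(v,\tilde v)$. So $\Phi$ has a fixed point $v\in X$.

**Part (i): the value at $t=\infty$.** Put $w=v_\infty$. Then $w=Tw$ and $\|w-u_0\|_q\le M$.

The profiles are exactly the fixed points of $T$ in $U$. Indeed, by the chain rule, $f\in U$ is a profile if and only if $\partial_tS_tf=-S_t\Gamma f$ for $x,t>0$. Since $S_tf\to0$, this is equivalent to $S_tf=\int_t^\infty S_s\Gamma f\,ds$, that is, to $S_tf=S_tTf$. In particular, $w$ is a profile.

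Let $\tilde w$ be as in (i), and let $m=\min(q,r)$. The functions are bounded, so $\|w-\tilde w\|_m<\infty$. Since $\mu(m)<\nu$, estimate (4) with $m$ in place of $q$ shows that $T$ strictly contracts this distance. Both functions are fixed by $T$, so they coincide.

**Part (ii): the values at $t<\infty$.** Put $u(x,t)=v_t(xe^{\nu t})$. By (c), the identity $v=\Phi v$ reads

$$u(\cdot,t)=e^{-t}u_0+\int_0^te^{-(t-s)}\,\Gamma u(\cdot,s)\,ds .$$

This is the integral form of (1). By (b), $\Gamma$ is Lipschitz on $U$ in the supremum norm. As for any Lipschitz differential equation, $u$ is therefore $C^1$ in $t$ and is the only solution with values in $U$. Estimate (2) is the decay condition in the definition of $X$. ∎

## 3. Multilinear models

The multilinear operators of [1] can be written as

$$\Gamma f(x)=\mathbb E\prod_{k=1}^nf(a_kx), \tag{7}$$

where $(n,a_1,\dots,a_n)$ is random, $1\le n\le N$, and the $a_k\ge0$ are bounded.

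Conditions (a) and (c) are clear. Condition (b) holds with $K=\mathbb E\sum_k\delta_{a_k}$, because $|\prod y_k-\prod z_k|\le\sum|y_k-z_k|$ for numbers of modulus at most $1$. Thus $\lambda(s)=\mathbb E\sum_k a_k^s$.

**Theorem 2.** *Let $0<p<q<p_0$, $q\le2p$ and $\nu=\mu(p)$. There is a random variable $W\ge0$ of mean $1$, whose law does not depend on $q$, such that $w(x)=\mathbb Ee^{-Wx^p}$ is a profile. Moreover:*

*(i) If $u_0\in U$ and $u_0(x)=1-x^p+O(x^q)$ as $x\to0$, then (2) holds with this $w$.*

*(ii) For $s>1$, $\mathbb EW^s<\infty$ if and only if $\mu(ps)<\mu(p)$.*

*(iii) If almost surely some $a_k$ is positive, then $w(\infty)=0$.*

As in [7], we view $T$ as a smoothing transform in the sense of [12]. The moment argument is of the kind introduced by Kahane and Peyrière [13].

*Proof.* Take an independent $\tau$, uniform on $(0,1)$, and set

$$b_k=(a_k\tau^\nu)^p,\qquad \rho(s)=\mathbb E\sum_kb_k^s=\lambda(ps)\int_0^1\tau^{ps\nu}\,d\tau .$$

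Since $1+q\nu>0$, we have $\lambda(p)=1+p\nu>0$. Hence $\rho(1)=1$, and $\rho(s)<1$ exactly when $\mu(ps)<\nu$. In particular, $\rho(r)<1$ for $r=q/p\in(1,2]$.

Define $W_0=1$ and $W_{j+1}=\sum_kb_kW_j^{(k)}$, where the $W_j^{(k)}$ are copies of $W_j$, independent of each other and of the weights. Then $\mathbb EW_j=1$, and the functions $w_j(x)=\mathbb Ee^{-W_jx^p}$ satisfy $w_{j+1}=Tw_j$. The inequality $0\le e^{-y}-1+y\le y^r$ for $y\ge0$ gives

$$0\le w_j(x)-1+x^p\le x^q\,\mathbb EW_j^r .$$

As $\mathbb EW_1^r\le N^r\rho(r)<\infty$, it follows that $\|Tw_0-w_0\|_q<\infty$.

Theorem 1 now gives a profile $w=1-x^p+O(x^q)$, and $w_j\to w$ by (4). By the continuity theorem for Laplace transforms, $W_j$ converges in law to some $W\ge0$ with $w(x)=\mathbb Ee^{-Wx^p}$. The expansion of $w$ at $0$ gives $\mathbb EW=1$. The equation $w=Tw$ becomes

$$W\overset{d}{=}\sum_kb_kW^{(k)}. \tag{8}$$

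(i) Here $\|u_0-w\|_q<\infty$, so $\|Tu_0-u_0\|_q\le2\|u_0-w\|_q<\infty$ by (4). Theorem 1 applies, and by uniqueness its profile is $w$.

(ii) Let $Z$ be the number of positive $a_k$. Then $\mathbb P(Z\ge2)>0$, for otherwise Jensen's inequality would give $\rho(r)=\mathbb E(\sum b_k)^r\ge1$. So with positive probability the sum in (8) has two positive terms. If $\mathbb EW^s<\infty$, strict superadditivity of $y\mapsto y^s$ gives $\mathbb EW^s>\rho(s)\,\mathbb EW^s$. Hence $\rho(s)<1$.

Conversely, suppose that $\rho(s)<1$. For $y_1,\dots,y_n\ge0$, the mean value theorem between $\max y_k$ and $\sum y_k$ gives

$$\Big(\sum_ky_k\Big)^s\le\sum_ky_k^s+sN^{s-1}\sum_{k\ne l}y_k^{s-1}y_l .$$

Take $y_k=b_kW_j^{(k)}$ and put $m_j=\mathbb EW_j^s$. Since $\mathbb E\sum_{k\ne l}b_k^{s-1}b_l\le N^2\rho(s)\le N^2$ and $\mathbb EW_j^{s-1}\le m_j^{1-1/s}$, we get

$$m_{j+1}\le\rho(s)\,m_j+sN^{s+1}m_j^{1-1/s}.$$

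For every sufficiently large $C$, therefore, $m_j\le C$ implies $m_{j+1}\le C$. The sequence $(m_j)$ is bounded, and $\mathbb EW^s<\infty$ by Fatou's lemma.

(iii) By (8), the number $\pi=w(\infty)=\mathbb P(W=0)<1$ satisfies $\pi=\mathbb E\pi^Z$. Since $Z\ge1$ and $\mathbb P(Z\ge2)>0$, this forces $\pi=0$. ∎

The representation shows that $w$ is decreasing, and Jensen's inequality gives $w\ge e^{-x^p}$.

The other limits in [1, Proposition 9.1] also follow. Replacing $x$ by $xe^{(\nu-\nu')t}$ in (2) shows that, for $x>0$,

$$u(xe^{-\nu't},t)\to\begin{cases}1&\text{if }\nu'>\mu(p),\\ w(\infty)&\text{if }\mu(q)<\nu'<\mu(p).\end{cases}$$

If instead $u_0=1+O(x^p)$ with $p\ge p_0>0$, apply Theorem 1 with $q=p_0$ and use $T1=1$. The limit is then $1$ for every $\nu'>\mu(p_0)$.

**Remark.** Two auxiliary error estimates are printed too strongly in [1]. Neither affects its Theorems 7.1 and 7.2.

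- The rate in its Proposition 9.1 needs our restriction $q\le2p$. If $q>2p$, the bound $w\ge e^{-x^p}$ contradicts (2) at $t=0$.
- Its formula (8.21) would imply $\mathbb EW^2<\infty$ whenever $p=1<p_0$ and $\mu(1)>-1/2$. By (ii), this fails for $n=2$ and $a_1=a_2=2$.

## 4. The Boltzmann equation

Let $f_t$ be isotropic probability measures on $\mathbb R^d$, and write $\hat f_t(\xi)=u(|\xi|^2,t)$. In this standard Fourier form, with collision frequency $1$, the three Boltzmann equations considered in [1, §§2–3] are (1) with $\Gamma$ as in (7). Their weights depend on a random variable $\sigma\in(0,1)$ whose law is given by the angular kernel.

- **(A) Elastic collisions.** $(a_1,a_2)=(\sigma,1-\sigma)$.
- **(B) Cold thermostat with coupling $\theta>0$.** With probability $1/(1+\theta)$ the weights are as in (A). Otherwise $n=1$ and $a_1=1-c\sigma$, where $c\in(0,1]$ is fixed.
- **(C) Inelastic collisions.** $(a_1,a_2)=(z^2\sigma,\ 1-z(2-z)\sigma)$, where $2z-1\in(0,1)$ is the restitution coefficient.

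In case (B) we assume condition (11.18) of [1], which reads

$$\mathbb E[\sigma\log\sigma+(1-\sigma)\log(1-\sigma)]+\theta\,\mathbb E[c\sigma+(1-c\sigma)\log(1-c\sigma)]<0. \tag{9}$$

We use a textbook fact about stable laws [14]. For $0<p\le1$, the function $e^{-|\xi|^{2p}}$ is the characteristic function of a random vector $Y$. If $p=1$, then $Y$ is Gaussian. If $p<1$ and $s>0$, then $\mathbb E|Y|^{2s}<\infty$ exactly when $s<p$.

**Theorem 3** ([1, Theorem 11.1]). *Let $f_0$ be an isotropic probability measure with $u_0(x)=1-x^p+O(x^{p+\varepsilon})$ as $x\to0$, where $0<p\le1$ and $\varepsilon>0$. Each model has a unique isotropic probability solution $f_t$. If $V_t$ has law $f_t$, then*

$$e^{-\mu(p)t/2}\,V_t\longrightarrow V=W^{1/(2p)}Y\quad\text{in law},$$

*where $W$ is given by Theorem 2 and is independent of $Y$. The laws of $e^{\mu(p)t/2}V$ form a self-similar solution. For $s>0$:*

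- *If $p<1$, then $\mathbb E|V|^{2s}<\infty$ exactly when $s<p$.*
- *If $p=1$ in model (A), then $V=Y$ is Maxwellian.*
- *If $p=1$ in model (B) or (C), then $\mathbb E|V|^{2s}<\infty$ exactly when $s<s_*$, where $s_*$ is the unique root of $\mu(s)=\mu(1)$ in $(1,\infty)$.*

*Proof.* We first show that $p_0>1$, that is, $\mu'(1)<0$. With $0\log0=0$, we have

$$\mu'(1)=\mathbb EF,\qquad F=1+\sum_k(a_k\log a_k-a_k).$$

In model (B), the left side of (9) is $(1+\theta)\mu'(1)$. In model (C), and in model (A) with $z=1$, $F$ is a strictly convex function of $\sigma\in[0,1]$ with $F(0)=0$. The inequality $\log y\le y-1$ gives

$$F(1)=2z^2\log z+2(1-z)^2\log(1-z)+2z(1-z)\le0 .$$

Hence $F<0$ on $(0,1)$. So in all three models Theorem 2 applies, with $q$ slightly larger than $p$.

Consider the functions $g\in U$ for which $g(|\xi|^2)$ is a characteristic function. This class is closed under dilations, products, mixtures and locally uniform limits. It therefore contains every time slice of the iterates $\Phi^ju_0$, and of their limit $v$. This gives the solution $f_t$, which is unique by Theorem 1.

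The characteristic function of $e^{-\mu(p)t/2}V_t$ is $v_t(|\xi|^2)$. It tends to $w(|\xi|^2)=\mathbb Ee^{-W|\xi|^{2p}}$, which is that of $V$. Lévy's continuity theorem gives convergence in law. Self-similarity holds because $w$ is a profile.

For the moments, use

$$\mathbb E|V|^{2s}=\mathbb EW^{s/p}\;\mathbb E|Y|^{2s}.$$

Since $\mathbb EW=1$, this settles the case $p<1$.

Let $p=1$. In model (A) we have $\nu=0$ and $b_1+b_2=1$, so $W_j=1$ for all $j$, and $W=1$. In models (B) and (C), $\mu(1)=\mathbb E\sum a_k-1<0$. The convex function

$$s\,(\mu(s)-\mu(1))=\lambda(s)-1-s\mu(1)$$

then vanishes at $s=1$, has negative slope there, and tends to $+\infty$. It has exactly one further zero $s_*>1$ and is negative exactly on $(1,s_*)$. Theorem 2(ii) completes the proof. ∎
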